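# An integral equation for the cusp anomalous dimension at large angle and its all loop expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** The generalized cusp anomalous dimension of planar $\mathcal N=4$ super Yang-Mills receives wrapping corrections of every order. We sum all of them at large Minkowskian cusp angle $\varphi$, up to terms exponentially small in $\varphi$. For any number of inserted scalars and any distance from the BPS locus, the quantum spectral curve of the cusp reduces to one nonlinear integral equation on an interval. This equation fixes every power of $\varphi$ at every loop order. At fixed internal angle it yields the BES equation, an all loop formula for the constant term of the light-like expansion, and Bethe equations for the inserted scalars. We find agreement with gauge theory through four loops.

## 1 Introduction

The cusp anomalous dimension governs the soft divergences of amplitudes with massive legs. In a conformal gauge theory it is also the energy of a static quark anti-quark pair on the three-sphere. In planar $\mathcal N=4$ super Yang-Mills it is the ground state energy of a boundary thermodynamic Bethe Ansatz (BTBA) [1, 2].

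The BTBA organizes the answer by wrapping order. With $L$ scalars at the cusp, $n$-fold wrapping starts at $n(L+1)$ loops. Bajnok, Balog, Correa, Hegedűs, Schaposnik Massolo and Tóth [3] made this expansion systematic, carried it to double wrapping and recovered the two-loop result for $L=0$. They left open how the Beisert-Eden-Staudacher (BES) equation [4] emerges from the Wilson line equations. Gromov and Levkovich-Maslyuk later replaced the BTBA by a quantum spectral curve (QSC), whose iterative solution took the $L=0$ expansion to six and seven loops [5, 6].

Analytic results to all loop orders exist in two corners. Near the BPS locus the first order is known for all $L$ [7, 8, 9], and the second order for $L=0$ was found in [5]. In the ladder limit the problem reduces to a Schrödinger equation for $L=0$ [10] and to a Baxter equation for $L>0$ [11]. The work closest to ours is that of Beccaria, Fachechi and Macorini [12]. Following the expansions of [13], they resummed the large angle logarithms of the $L=0$ ladder limit.

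Here we resum these logarithms in the full planar theory, for every $L$. The observable is the anomalous dimension $\Gamma$ of

$$
P e^{\int_{\mathcal C}(iA\cdot\dot x+|\dot x|\vec\Phi\cdot\vec n)}\;Z^L\;Pe^{\int_{\mathcal C'}(iA\cdot\dot x+|\dot x|\vec\Phi\cdot\vec n')}, \tag{1.1}
$$

where the two rays meet at the cusp angle $\phi=i\varphi$, $\vec n\cdot\vec n'=\cos\theta$, and $Z$ is orthogonal to $\vec n$ and $\vec n'$. We use $g=\sqrt\lambda/4\pi$, which is half the coupling of [3]. Each loop order of $\Gamma$ is a polynomial in $\cos\theta$, and hence in

$$
\xi=\frac{\cosh\varphi-\cos\theta}{\sinh\varphi}. \tag{1.2}
$$

The BPS locus is $\xi=0$, the ladder limit is $\xi\to\infty$, and $\varphi\to\infty$ at fixed $\theta$ gives $\xi\to1$.

Our result is an equation for a single function $Y(\alpha)$ on $0\le\alpha\le\pi$:

$$
\log Y=\log\Big[C\sin\alpha\,\sinh(4\pi g\sin\alpha)\prod_{j=1}^L(\cos\alpha-\cos\alpha_j)^2\Big]-4g\varphi\cos\alpha-2\sum_{m,n\ge1}\cos(m\alpha)K_{mn}\ell_n . \tag{1.3}
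$$

Here

$$
\ell_n=\int_0^\pi\frac{d\alpha}{\pi}\cos (n\alpha)\log(1+Y),\qquad
K_{mn}=2n(-1)^{n(m+1)}\int_0^\infty\frac{dt}{t}\frac{J_m(2gt)J_n(2gt)}{e^t-1}. \tag{1.4}
$$

The constants $C,\alpha_1,\dots,\alpha_L$ and the anomalous dimension are given by

$$
\ell_0=-2\log(1-\xi),\qquad \sum_{n\ge1}\ell_n\sin n\alpha_j=0,\qquad \boxed{\;\Gamma=-g\,\ell_1\;}. \tag{1.5}
$$

At each order in $g$ the error is $e^{-2\varphi}$ times a power of $\varphi$. The integral form applies for $|\xi|<1$, and an equivalent algebraic form, eq. (4.2), applies for all $\xi$.

The derivation has two inputs. One is the QSC of [5], a well tested proposal that has not been derived from the gauge theory. The other is a scaling assumption stated in section 3.1, of the kind used to obtain the asymptotic Bethe Ansatz from the QSC [14].

At fixed $\theta$ and $L=0$ the anomalous dimension grows linearly [15],

$$
\Gamma=\tfrac12\Gamma_\infty\,\varphi+\mathcal G+\dots \tag{1.6}
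$$

The constant $\mathcal G$ was computed through four loops in [10, 16]; see [17] for a recent discussion of this limit. We derive the BES formula for $\Gamma_\infty$ from (1.3), together with a formula for $\mathcal G$ at all loops. To our knowledge neither has been obtained from the Wilson line equations before.

## 2 QSC equations

We first write the QSC in a form adapted to imaginary angles. We then derive an exact relation that involves only its two decaying solutions.

### 2.1 Difference equation and gluing conditions

The QSC [5] contains functions $\mathbf P_a$, $\mathbf Q_j$ and $Q_{a|j}$ of the spectral parameter $u$, with $a,j=1,\dots,4$. They obey

$$
Q_{a|j}(u+\tfrac i2)-Q_{a|j}(u-\tfrac i2)=\mathbf P_a\mathbf Q_j,\qquad \mathbf Q_j=-\mathbf P^aQ_{a|j}(u+\tfrac i2), \tag{2.1}
$$

where $\mathbf P^a=(-\mathbf P_4,\mathbf P_3,-\mathbf P_2,\mathbf P_1)$. We put

$$
\theta=i\vartheta,\qquad u=ik,\qquad k=g(z-1/z). \tag{2.2}
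$$

The cut $u\in[-2g,2g]$ becomes the unit circle, and the physical sheet is $|z|>1$. We write functions in terms of either $k$ or $z$. The reflection $k\to-k$ on the physical sheet is $z\to-z$. Continuation through the cut, denoted by a tilde, is $z\to-1/z$.

The $\mathbf P_a$ are built from one vector $\mathsf p=(f,h)$, analytic for $|z|\ge1$, with $f\sim z^{-L-1}$ and $h\sim z^{L+1}$ at infinity:

$$
(\mathbf P_1,\mathbf P_3)=\varrho\sqrt u\,e^{-\vartheta k}\mathsf p(k),\qquad(\mathbf P_2,-\mathbf P_4)=\varsigma\varrho\sqrt u\,e^{\vartheta k}\mathsf p(-k). \tag{2.3}
$$

Here $\varsigma=(-1)^{L+1}$, and we choose $i\varsigma\varrho^2=1$. We collect the $Q_{a|j}(u+\frac i2)$ into

$$
\Psi_j(k)=\big((Q_{1|j},Q_{3|j}),\ \varsigma(Q_{2|j},-Q_{4|j})\big)\in\mathbb C^2\oplus\mathbb C^2 .
$$

With $\langle a,b\rangle=a_1b_2-a_2b_1$, define the symplectic product

$$
\{(a,b),(a',b')\}=\langle a,b'\rangle+\langle b,a'\rangle .
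$$

Then (2.1) reads

$$
\Psi(k)-\Psi(k-1)=k\,P(k)\,q(k),\qquad q=\{P,\Psi\},\qquad P=\big(e^{-\vartheta k}\mathsf p(k),\,e^{\vartheta k}\mathsf p(-k)\big), \tag{2.4}
$$

and $q_j=\mathbf Q_j/(\varsigma\varrho\sqrt u)$. The product of two solutions of (2.4) is periodic under $k\to k+1$. A solution is determined by its function $q$.

We use the following properties of the QSC [5], continued to imaginary angles. The gluing conditions are quoted from eq. (2.14) of [18].

**(a)** The $\Psi_j$ are analytic for $\mathrm{Re}\,k>-1$, and their components behave at infinity as exponentials times powers. With $\Delta=L+\Gamma$,

$$
q_1\sim e^{-\varphi k}k^{\Delta},\qquad q_3\sim e^{-\varphi k}k^{-\Delta},\qquad q_2\sim e^{\varphi k}k^{\Delta},\qquad q_4\sim e^{\varphi k}k^{-\Delta}.
$$

**(b)** The products $\{\Psi_i,\Psi_j\}$ are constant. Only those of the pairs $(1,4)$ and $(2,3)$ are nonzero.

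**(c)** For some constant $\nu$,

$$
\tilde q_1(k)=q_1(-k),\qquad \tilde q_3(k)=q_3(-k)+\nu\sin(2\pi k)\,q_2(-k). \tag{2.5}
$$

**(d)** One has $\tilde{\mathbf Q}_i=\omega_{ij}\mathbf Q^j$ with $\omega$ periodic and antisymmetric. Thus $\tilde q_i$ is the $q$-function of a solution $\tilde\Psi_i$ of (2.4), and $\{\tilde\Psi_i,\Psi_j\}\propto\omega_{ij}$ is antisymmetric in $i,j$.

### 2.2 Master formula

The solution $\Psi_2$ grows exponentially and is hard to control at large $\varphi$, so we eliminate it.

Let $R$ exchange the two copies of $\mathbb C^2$. It preserves the symplectic product, and $P(-k)=RP(k)$. Therefore

$$
\Psi^r(k)=R\,\Psi(-k-1)
$$

solves (2.4) whenever $\Psi$ does, and its $q$-function is $q(-k)$. The gluing conditions say that

$$
\tilde\Psi_1=\Psi_1^r,\qquad \tilde\Psi_3=\Psi_3^r+\nu\sin(2\pi k)\Psi_2^r .
$$

Define $\Theta_{ij}=\{\Psi_i^r,\Psi_j\}$ for $i,j\in\{1,3\}$. Property (d) gives

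$$
\Theta_{11}=0,\qquad\{\tilde\Psi_3,\Psi_1\}=-\Theta_{13},\qquad\{\tilde\Psi_3,\Psi_3\}=0. \tag{2.6}
$$

Property (b) gives

$$
\{\Psi_1^r,\tilde\Psi_3\}=0,\qquad \{\Psi_3^r,\tilde\Psi_3\}=\beta\sin2\pi k,\qquad \beta=\nu\{\Psi_3,\Psi_2\}.
$$

It follows that the solution

$$
\Theta_{31}\tilde\Psi_3+\Theta_{13}\Psi_3^r-\Theta_{33}\Psi_1^r-\beta\sin(2\pi k)\Psi_1
$$

has zero product with each of $\Psi_1,\Psi_3,\Psi_1^r,\Psi_3^r$. These four form a basis, because their Gram determinant is $(\Theta_{13}\Theta_{31})^2$, which is not identically zero by (3.9) below. The combination therefore vanishes. Taking its $q$-function gives the master formula

$$
\Theta_{31}\,\tilde q_3(k)+\Theta_{13}\,q_3(-k)-\Theta_{33}\,q_1(-k)=\beta\sin(2\pi k)\,q_1(k). \tag{2.7}
$$

No approximation has been made so far.

## 3 Reformulating the QSC at large angle

### 3.1 Asymptotic solution

We send $\varphi,\vartheta\to\infty$ with $y=e^{\vartheta-\varphi}$ fixed, so that

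$$
y=1-\xi+O(\epsilon),\qquad \epsilon=e^{-\varphi-\vartheta}=e^{-2\varphi}/y .
$$

In this section $\xi$ is small and nonzero. We lift this restriction in section 4.

For $j=1,3$ write

$$
\Psi_j=\big(e^{-(\varphi+\vartheta)k}A_j,\ e^{(\vartheta-\varphi)k}W_j\big),\qquad q_j=e^{-\varphi k}\hat q_j .
$$

The functions $A_j,W_j,\hat q_j$ are power-like at infinity. Equation (2.4) becomes

$$
\begin{aligned}
A(k-1)&=\epsilon\,\big[A(k)-k\,\mathsf p(k)\hat q(k)\big],\\
W(k)-y^{-1}W(k-1)&=k\,\mathsf p(-k)\hat q(k),\\
\hat q(k)&=\langle\mathsf p(k),W(k)\rangle+\langle\mathsf p(-k),A(k)\rangle .
\end{aligned} \tag{3.1}
$$

**Scaling assumption.** At each order in $g$, the suitably normalized $\mathsf p$, $W_j$ and $\hat q_j$ grow at most as powers of $\varphi$. In other words, their expansion contains no negative powers of $\epsilon$.

The near-BPS solution of [5] has this property, and so does the solution found below.

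Iterating the first line of (3.1) gives

$$
A(k)=-\sum_{m\ge1}\epsilon^m(k+m)\,\mathsf p(k+m)\,\hat q(k+m)=O(\epsilon).
$$

The exact products are

$$
\Theta_{ij}=y^{-1}\langle W_i(-k-1),W_j(k)\rangle+\epsilon^{-1}\langle A_i(-k-1),A_j(k)\rangle, \tag{3.2}
$$

and their second term is also $O(\epsilon)$. From now on we drop $A$ and identify $y$ with $1-\xi$. We keep $\varphi$ in the exponentials $e^{\pm\varphi k}$.

**The first solution.** Write

$$
W_1=\mathcal W_+(k)\,\mathsf e(k),\qquad \mathsf e=(1,E(k)).
$$

The first component of (3.1) shows that $\mathcal W_+\sim k^{\Delta-L}=k^\Gamma$. Zeros of $\mathcal W_+$ play the role of Bethe roots. The ground state is the one connected to the BPS point, where $\mathcal W_+$ is a nonzero constant [5], and it has no such zeros. Hence $E$ is analytic for $\mathrm{Re}\,k>-1$.

By (3.2), the condition $\Theta_{11}=0$ is

$$
E(k)=E(-k-1). \tag{3.3}
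$$

So $E$ is entire and, being power-like, it is a polynomial. It follows that

$$
H(k)=\langle\mathsf p(k),\mathsf e(k)\rangle=fE-h,\qquad \hat q_1=H\,\mathcal W_+ ,
$$

has only one cut, and $H\sim k^L$.

Let $\mathcal Q(k)=\mathcal W_+(k-1)/\mathcal W_+(k)$. Since $\mathsf e(k-1)=\mathsf e(-k)$, eq. (3.1) becomes

$$
\mathsf e(k)-y^{-1}\mathcal Q(k)\,\mathsf e(-k)=kH(k)\,\mathsf p(-k).
$$

Its first component and its product with $\mathsf e(-k)$ give

$$
\mathcal Q(k)=y\,\big[1-kH(k)f(-k)\big],\qquad\langle\mathsf e(k),\mathsf e(-k)\rangle=kH(k)H(-k). \tag{3.4}
$$

Thus $\mathcal Q$ is analytic for $|z|\ge1$. It has no zeros there, because $f$ and $H$ are $O(\sqrt\xi)$ near the BPS point [5]. At infinity $\mathcal Q=1-\Gamma/k+\dots$, so we can write

$$
\log\mathcal Q(z)=\sum_{n\ge1}\ell_nz^{-n},\qquad\Gamma=-g\ell_1. \tag{3.5}
$$

**The second solution.** Write

$$
W_3=U(k)\,\mathsf e(k)+\mathcal W_-(k)\,(0,1),\qquad q_3=\frac{U}{\mathcal W_+}\,q_1+e^{-\varphi k}\,\mathcal W_-f . \tag{3.6}
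$$

The functions $U$ and $\mathcal W_-$ are analytic for $\mathrm{Re}\,k>-1$. We take the same two projections of (3.1) and use (3.4). This gives

$$
U(k-1)=\mathcal Q(k)U(k)-y\,kf(k)f(-k)\,\mathcal W_-(k), \tag{3.7}
$$

and the lower sign in

$$
\mathcal W_\pm(k-1)=\mathcal Q(\pm k)\,\mathcal W_\pm(k). \tag{3.8}
$$

Inserting these relations in (3.2), with $\mathsf e(-k-1)=\mathsf e(k)$, we obtain

$$
\begin{aligned}
y\Theta_{13}&=\mathcal Q(-k)\,\mathcal W_+(-k)\,\mathcal W_-(k),\\
y\Theta_{31}&=-\mathcal Q(k)\,\mathcal W_+(k)\,\mathcal W_-(-k),\\
y\Theta_{33}&=\mathcal Q(-k)U(-k)\mathcal W_-(k)-\mathcal Q(k)U(k)\mathcal W_-(-k)+y\,kf(k)f(-k)\,\mathcal W_-(k)\mathcal W_-(-k).
\end{aligned} \tag{3.9}
$$

### 3.2 A scalar Riemann-Hilbert problem

The first gluing condition states that $q_1$ is invariant under $z\to1/z$:

$$
e^{-\varphi k}H(z)\,\mathcal W_+(k)=e^{\varphi k}H(1/z)\,\mathcal W_+(-k). \tag{3.10}
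$$

We now substitute (3.6) and (3.9) into the master formula. Since $U$ and $\mathcal W_\pm$ are regular on the cut, the tilde acts only on $q_1$ and $f$, and $\tilde q_1=q_1(-k)$. All terms containing $U$ cancel. What remains is

$$
\mathcal Q(-k)e^{\varphi k}\mathcal W_+(-k)f(-k)-y\,kf(k)f(-k)\,q_1(-k)-\mathcal Q(k)e^{-\varphi k}\mathcal W_+(k)\tilde f(k)=\frac{y\beta\sin(2\pi k)\,q_1(k)}{\mathcal W_-(k)\mathcal W_-(-k)} .
$$

By (3.4) at $-k$, the first two terms add up to $y\,e^{\varphi k}\mathcal W_+(-k)f(-k)$. We multiply the equation by

$$
\frac{kH(z)}{e^{\varphi k}\mathcal W_+(-k)}=\frac{kH(1/z)}{e^{-\varphi k}\mathcal W_+(k)},
$$

where the equality is (3.10). Using (3.4) at $z$ and at $1/z$, the left hand side becomes

$$
y\,kH(z)f(-z)-\mathcal Q(z)\,kH(1/z)f(-1/z)=y-\frac{\mathcal Q(z)\mathcal Q(1/z)}{y}.
$$

We arrive at

$$
\mathcal Q(z)\,\mathcal Q(1/z)=y^2(1+Y),\qquad Y=-\beta\,k\sin(2\pi k)\,\frac{H(z)H(1/z)}{\mathcal W_-(k)\mathcal W_-(-k)}. \tag{3.11}
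$$

### 3.3 The integral equation

It remains to express $Y$ through the $\ell_n$. The power-like solutions of (3.8) are

$$
\frac{\mathcal W_\pm(k)}{\mathcal W_\pm(0)}=\prod_{m\ge1}\frac{\mathcal Q(\pm(k+m))}{\mathcal Q(\pm m)} .
$$

For $\mathrm{Re}\,k>0$ one has $z^{-n}=n\int_0^\infty\frac{dt}tJ_n(2gt)e^{-kt}$. Therefore

$$
\log\frac{\mathcal W_\pm(k)}{\mathcal W_\pm(0)}=\sum_{n\ge1}(\pm1)^nn\,\ell_n\int_0^\infty\frac{dt}t\,J_n(2gt)\,\frac{e^{-kt}-1}{e^t-1}.
$$

On the unit circle we expand $e^{kt}=\sum_{m\in\mathbb Z}J_m(2gt)z^m$ and find

$$
\begin{aligned}
\log\frac{\mathcal W_+(-k)}{\mathcal W_+(k)}&=\sum_{m\ge1\ \rm odd}(K\ell)_m\,(z^m-z^{-m}),\\
\log\big[\mathcal W_-(k)\mathcal W_-(-k)\big]&=\text{const}+\sum_{m\ge2\ \rm even}(K\ell)_m\,(z^m+z^{-m}),
\end{aligned} \tag{3.12}
$$

with the matrix $K$ of (1.4).

Similarly, from $\log\frac{\sin 2\pi k}{2\pi k}=-2\int_0^\infty\frac{dt}t\frac{\cosh 2kt-1}{e^t-1}$ we get

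$$
\log\frac{\sin2\pi k}{2\pi k}=\text{const}+\sum_{m\ge1}b_m(z^m+z^{-m}),\qquad b_m=-\big(1+(-1)^m\big)\int_0^\infty\frac{dt}t\frac{J_m(4gt)}{e^t-1}. \tag{3.13}
$$

Define

$$
\sigma(z)=\sum_{m\ge1}s_mz^{-m},\qquad s_m=-2g\varphi\,\delta_{m1}+b_m-(K\ell)_m, \tag{3.14}
$$

and let $\sigma_{\rm odd}$ be the odd part of $\sigma$. By (3.10) and (3.12), $He^{-\sigma_{\rm odd}}$ is invariant under $z\to1/z$. It is analytic for $|z|\ge1$ and grows as $z^L$, so it is a polynomial of degree $L$ in $z+1/z$. Hence

$$
kH\propto Ve^{\sigma_{\rm odd}},\qquad V(z)=(z-1/z)\prod_{j=1}^L(z+1/z-2\cos\alpha_j).
$$

Together with (3.12) and (3.13) this gives

$$
Y=-C'\,V(z)^2\,e^{\sigma(z)+\sigma(1/z)} \tag{3.15}
$$

with a constant $C'$. At $z=e^{i\alpha}$ this is eq. (1.3).

The logarithm of (3.11) identifies the $\ell_n$ with the Fourier coefficients in (1.4), and gives $\ell_0=-2\log y$. Finally, (3.4) shows that $\mathcal Q-y$ is divisible by $V$. We will see that the $\alpha_j$ are real and distinct at weak coupling. Divisibility then means $\mathcal Q(e^{\pm i\alpha_j})=y$, which by (3.11) is equivalent to $\sum_n\ell_n\sin n\alpha_j=0$. This establishes (1.3)–(1.5).

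## 4 Weak coupling expansion

The equations of section 3 are necessary conditions. We now show that they have a unique perturbative solution, and we compare it with known results.

### 4.1 Algebraic form and uniqueness

Let $N=2L+2$, and let a bar denote $z\to1/z$, so that $\bar V=-V$. Since $\mathcal Q(\infty)=1$ and $V$ divides $\mathcal Q-y$, we may write

$$
\mathcal Q=y+\xi\,z^{-L-1}V\,e^{\sigma}\,(1+y\eta),\qquad\eta=\sum_{n\ge1}\eta_nz^{-n}. \tag{4.1}
$$

We also set $y^2C'=\xi(1+yd)$. Insert (4.1) and (3.15) into (3.11), subtract $y^2$, and divide by $\xi yVe^{\sigma+\bar\sigma}$. The result is

$$
z^{L+1}e^{-\sigma}(1+y\bar\eta)-z^{-L-1}e^{-\bar\sigma}(1+y\eta)=V\,\big[1+d-\xi(\eta+\bar\eta+y\eta\bar\eta)\big]. \tag{4.2}
$$

Equations (3.5), (3.14), (4.1) and (4.2) form a closed system.

At $g=0$ we have $\sigma=0$. Then $\mathcal Q\bar{\mathcal Q}$ is a Laurent polynomial of degree $N$, so $\mathcal Q$ is a polynomial of degree $N$ in $1/z$ and $\eta=0$. Equation (4.2) gives

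$$
V=V_0=z^{L+1}-z^{-L-1},\qquad d=0,\qquad\mathcal Q=1-\xi z^{-N},\qquad\alpha_j=\frac{\pi j}{L+1}.
$$

We have $K_{mn}=O(g^{m+n})$ and $b_m=O(g^m)$. So at any given order $\sigma$ is a polynomial in $1/z$, fixed by lower orders of $\ell_n$. The new unknowns at that order obey

$$
y\,(z^{L+1}\bar\eta-z^{-L-1}\eta)+\xi V_0(\eta+\bar\eta)-d\,V_0-\delta V=S,
$$

where $S=-\bar S=\sum_r S_rz^r$ is a known Laurent polynomial. In components,

$$
\begin{aligned}
\eta_n-\xi\eta_{n+N}&=S_{L+1+n}\qquad(n\ge1),\\
d&=-\xi\eta_N-S_{L+1},\\
\delta V_r&=\xi(\eta_{L+1-r}-\eta_{L+1+r})-S_r\qquad(1\le r\le L).
\end{aligned} \tag{4.3}
$$

For $|\xi|<1$ the only bounded solution of the first line is the finite sum $\eta_n=\sum_{m\ge0}\xi^mS_{L+1+n+mN}$. The other two lines are explicit. This has two consequences.

First, the solution is unique and is polynomial in $\xi$ at every order. The exact $\Gamma$ is also polynomial in $\xi$ at every order. Agreement on an interval of small $\xi$ therefore implies agreement of the coefficients, up to terms of order $e^{-2\varphi}$ times powers of $\varphi$. **Equation (4.2) is thus valid for all $\xi$.**

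Second, the recursion has rational coefficients, and the order $g^p$ terms of $K$ and $b$ are rational multiples of $\zeta_p$ (Appendix A). So for every $L$ the $n$-loop term of $\Gamma$ is a polynomial in $\xi$, $\varphi$ and single zeta values, of uniform weight $2n-1$. No irreducible multiple zeta value appears. For the $L=0$ ladder limit this structure was found in [12, 13].

### 4.2 Single wrapping and the near-BPS limit

Write $e^{-\sigma}=\sum_nc_nz^{-n}$, so that $c_n=O(g^n)$ and $c_1=-s_1$. The powers $z^r$ with $r>L+1$ in (4.2) show that $\eta=O(g^{N+1})$. The coefficient of $z^L$ in $V$ is then $c_1-c_{2L+1}+O(g^{N+1})$. From (4.1),

$$
\Gamma=g\,\xi\,c_{2L+1}+O(g^{2L+4}).
$$

The leading term of each $c_n$ is generated by

$$
e^{2g\varphi/z}\,\frac{2\pi g/z}{\sin(2\pi g/z)},
$$

which is the generating function of the Bernoulli polynomials. Hence

$$
\Gamma=i\xi\,(-1)^L\frac{(4\pi)^{2L+1}}{(2L+1)!}\,B_{2L+1}\Big(\frac{\pi-\phi}{2\pi}\Big)\,g^{2L+2}+\dots \tag{4.4}
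$$

This is the leading Lüscher correction of [1, 2], for all $L$.

For $\xi\to0$ at any $g$, we can replace $\log(1+Y)$ by $Y$. The conditions on $\alpha_j$ become $\int_0^\pi d\alpha\,Y/(\cos\alpha-\cos\alpha_j)=0$. So $\prod_j(\cos\alpha-\cos\alpha_j)$ is the monic orthogonal polynomial for the weight

$$
\sin\alpha\,\sinh(4\pi g\sin\alpha)\,e^{-4g\varphi\cos\alpha}.
$$

If $h_L$ is its squared norm, (1.5) gives $\Gamma=\frac\xi2\partial_\varphi\log h_L$. For $L=0$ and $\rho=\sqrt{\pi^2+\varphi^2}$ we have $h_0=\pi^2I_1(4g\rho)/\rho$, and

$$
\Gamma=\xi\,\frac{2g\varphi}{\rho}\,\frac{I_2(4g\rho)}{I_1(4g\rho)}+O(\xi^2). \tag{4.5}
$$

This is the exact Bremsstrahlung result of [7].

### 4.3 Double and triple wrapping

For $L=0$, write $\Gamma=\sum_n\Gamma_ng^{2n}$. The recursion, detailed in Appendix A, gives

$$
\begin{aligned}
\Gamma_1&=2\xi\varphi,\\
\Gamma_2&=-\tfrac43\,\xi y\,\varphi(\varphi^2+\pi^2)-4\xi^2(\zeta_2\varphi+\zeta_3),\\
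\Gamma_3&=\tfrac43\,\xi y^2\varphi(\varphi^2+\pi^2)^2+\xi^3(44\zeta_4\varphi+36\zeta_5-8\zeta_2\zeta_3)\\
&\quad+\xi^2y\big(-\tfrac4{15}\varphi^5+\tfrac{16}3\zeta_2\varphi^3+8\zeta_3\varphi^2+140\zeta_4\varphi+48\zeta_5\big).
\end{aligned} \tag{4.6}
$$

In the notation of [3], the two-loop coefficient is $16(-i\xi\gamma_2^{(1)}-\xi^2\gamma_2^{(2)})$, with

$$
\gamma_2^{(1)}=\frac{\phi}{12}(\phi^2-\pi^2),\qquad\gamma_2^{(2)}\to\tfrac14\big(\zeta_3-\zeta_2\varphi-\tfrac13\varphi^3\big)\quad(\varphi\to\infty).
$$

This equals $\Gamma_2$.

The triple wrapping term $\Gamma_3$ contains three polynomials in $\varphi$, and three independent checks cover all of them. The term linear in $\xi$ agrees with (4.5). The $\xi^3$ term agrees with the ladder equation (Appendix B). The value at $\xi=1$ agrees with the light-like limit of the gauge theory result, to which we now turn.

## 5 The light-like limit and the BES equation

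At fixed $\theta$ we have $\xi=1+O(e^{-\varphi})$. Since every order is polynomial in $\xi$, we can set $y=0$ in (4.1) and (4.2). Then $\mathcal Q=z^{-L-1}Ve^\sigma$. Taking the logarithm and using (3.14), we obtain a linear equation:

$$
\sum_{n\ge1}(\delta_{mn}+K_{mn})\,\ell_n=-2g\varphi\,\delta_{m1}+b_m-\frac1m\Big(1+(-1)^m+2\sum_{j=1}^L\cos m\alpha_j\Big). \tag{5.1}
$$

Evaluating (4.2) at the zeros of $V$ gives Bethe equations for the scalars,

$$
(L+1)\,\alpha_j+\sum_{m\ge1}s_m\sin m\alpha_j=\pi j,\qquad j=1,\dots,L. \tag{5.2}
$$

The mode numbers are those of the $g=0$ solution. With $M=(1+K)^{-1}$, the anomalous dimension is

$$
\Gamma=\tfrac12\Gamma_\infty\,\varphi+\mathcal G+2g\sum_{j=1}^L\sum_{n\ge1}M_{1n}\frac{\cos n\alpha_j}{n}, \tag{5.3}
$$

where

$$
\Gamma_\infty=4g^2M_{11},\qquad
\boxed{\ \mathcal G=2g\sum_{n=2,4,\dots}M_{1n}\left(\frac1n+\int_0^\infty\frac{dt}t\,\frac{J_n(4gt)}{e^t-1}\right)}\ . \tag{5.4}
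$$

### 5.1 The slope and the constant term

The first formula in (5.4) is the BES equation [4] in the matrix form of [19], with $K$ normalized as in [20]. For $L=0$, eq. (5.3) shows that all higher powers of $\varphi$ cancel at every loop order.

Expanding the second formula (Appendix A), we find

$$
\begin{aligned}
\mathcal G={}&-4\zeta_3\,g^4+(36\zeta_5-8\zeta_2\zeta_3)\,g^6+(-340\zeta_7+88\zeta_2\zeta_5+144\zeta_3\zeta_4)\,g^8\\
&+\big(3500\zeta_9-1000\zeta_2\zeta_7-1544\zeta_4\zeta_5-1664\zeta_3\zeta_6+32\zeta_3^3\big)\,g^{10}+\dots
\end{aligned} \tag{5.5}
$$

The first line agrees with the light-like limits of the three- and four-loop gauge theory results [10, 16], whose expansion parameter is $\lambda/8\pi^2=2g^2$. We have not compared the five-loop term with the data of [5]. Note that $\mathcal G$ is the collinear anomalous dimension of mass-regulated amplitudes, and differs from that of dimensional regularization.

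### 5.2 Leading logarithms for any $L$

For $L>0$ the higher powers of $\varphi$ survive. The leading terms $g^{2n}\varphi^{2n-1}$ are obtained by taking $g\to0$ at fixed $g\varphi$. In this limit $K$ and $b$ drop out, and (5.2) becomes Kepler's equation:

$$
\alpha_j-\tau\sin\alpha_j=\frac{2\pi j}{N},\qquad \tau=\frac{4g\varphi}{N},\qquad\Gamma=2g^2\varphi+2g\sum_{j=1}^L\cos\alpha_j .
$$

Bessel's solution of $\alpha-\tau\sin\alpha=\mu$ is [21]

$$
\cos\alpha=-\frac\tau2+2\sum_{n\ge1}\frac{J_n'(n\tau)}n\cos n\mu .
$$

We sum this over $\mu=2\pi j/N$ with $j=0,\dots,N-1$. The corresponding roots are $0$, $\pi$ and $\pm\alpha_j$ modulo $2\pi$. Only multiples $n=rN$ survive, and the term $2g^2\varphi$ cancels. We obtain

$$
\Gamma_{\rm LL}=2g\sum_{r=1}^\infty\frac1r\,J'_{r(2L+2)}(4rg\varphi). \tag{5.6}
$$

The $r$-th term starts at $r(L+1)$ loops, where $r$-fold wrapping sets in. Thus (5.6) contains every wrapping order in closed form for every $L$. For example, $L=1$ gives $\Gamma_{\rm LL}=\frac43g^4\varphi^3-\frac85g^6\varphi^5+\dots$

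## 6 Conclusion

We reduced the QSC of the cusped Wilson line at large Minkowskian angle to the single equation (1.3). The reduction rests on three facts:

- The master formula (2.7) involves only the two decaying solutions.
- These solutions obey a $2\times2$ difference equation at large angle.
- The antisymmetry of $\omega$ makes that equation triangular.

In this regime the result extends the double wrapping computation of [3] to all wrapping orders, for arbitrary $L$ and $\xi$. It contains the Bremsstrahlung function and the BES equation as its two linear limits, $\xi\to0$ and $\xi\to1$. It also gives the all loop formulas (5.2)–(5.4) and (5.6).

We have not computed the terms suppressed by $e^{-\varphi}$, which are needed at finite angle. Our error estimate holds order by order in $g$, and we have not shown that it is uniform at finite coupling. A strong coupling expansion of (5.4), compared with the classical string, would test this. The suppressed terms could be approached by iterating (3.1) in $\epsilon$.

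## A Details of the weak coupling expansion

Term by term integration gives, with $p=m+n+2r$,

$$
K_{mn}=2n(-1)^{n(m+1)}\sum_{r\ge0}\frac{(-1)^r\,p!\,(p-1)!\;\zeta_p\,g^p}{r!\,(m+r)!\,(n+r)!\,(m+n+r)!}.
$$

For even $m$, with $p=m+2r$,

$$
b_m=-2\sum_{r\ge0}\frac{(-1)^r(p-1)!\;\zeta_p\,(2g)^p}{r!\,(m+r)!}.
$$

To the orders we need,

$$
\begin{aligned}
K_{11}&=2\zeta_2g^2-12\zeta_4g^4+100\zeta_6g^6,\\
K_{12}&=-2K_{21}=4\zeta_3g^3-40\zeta_5g^5+420\zeta_7g^7-4704\zeta_9g^9,\\
K_{13}&=3K_{31}=6\zeta_4g^4,\qquad K_{14}=8\zeta_5g^5-168\zeta_7g^7+2688\zeta_9g^9,\\
K_{16}&=12\zeta_7g^7-432\zeta_9g^9,\qquad K_{18}=16\zeta_9g^9,\\
K_{22}&=6\zeta_4g^4-80\zeta_6g^6,\qquad K_{24}=20\zeta_6g^6,\qquad K_{32}=8\zeta_5g^5,\\
b_2&=-4\zeta_2g^2+32\zeta_4g^4-320\zeta_6g^6,\qquad b_4=-8\zeta_4g^4 .
\end{aligned}
$$

### A.1 Three loops for general $\xi$

For $L=0$, the coefficient of $z^{n+1}$ in (4.2) is

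$$
\eta_n-\xi\eta_{n+2}+y\sum_{m\ge1}c_m\eta_{n+m}=c_{n+2}+O(g^{n+6}).
$$

Hence $\eta_1=c_3+\xi c_5-yc_1c_4+O(g^7)$. Equation (4.1) gives $\ell_1=\xi(s_1+y\eta_1)$, so

$$
\Gamma=g\xi\,\big[c_1-yc_3-\xi yc_5+y^2c_1c_4\big]+O(g^8). \tag{A.1}
$$

It also gives

$$
\ell_2=-\xi+\xi\big(s_2+\tfrac y2s_1^2\big)+O(g^4),\qquad\ell_3=-\xi ys_1+O(g^3),\qquad\ell_4=-\tfrac12\xi^2+O(g^2).
$$

Iterating (3.14), we find

$$
\begin{aligned}
s_1={}&-2g\varphi+4\xi(\zeta_2\varphi+\zeta_3)g^3\\
&-\xi\big[\tfrac83y\zeta_2\varphi^3+8y\zeta_3\varphi^2+(76-32\xi)\zeta_4\varphi+(40-4\xi)\zeta_5-(16-8\xi)\zeta_2\zeta_3\big]g^5,\\
s_2={}&-4\zeta_2g^2+\big[(32+6\xi)\zeta_4-4\xi\zeta_3\varphi\big]g^4,\\
s_3={}&4\xi(\zeta_4\varphi+2\zeta_5)g^5,\qquad s_4=-8\zeta_4g^4 .
\end{aligned}
$$

Therefore

$$
\begin{aligned}
c_3&=\big(\tfrac43\varphi^3+8\zeta_2\varphi\big)g^3-\big[64\zeta_4\varphi+8\xi(\zeta_2\varphi^3+7\zeta_4\varphi+\zeta_5+2\zeta_2\zeta_3)\big]g^5,\\
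c_4&=\big(\tfrac23\varphi^4+8\zeta_2\varphi^2+28\zeta_4\big)g^4,\\
c_5&=\big(\tfrac4{15}\varphi^5+\tfrac{16}3\zeta_2\varphi^3+56\zeta_4\varphi\big)g^5 .
\end{aligned}
$$

Substitution in (A.1), with $c_1=-s_1$, gives (4.6).

### A.2 The constant term to five loops

For $L=0$, the $\varphi$-independent part of the solution of (5.1) has, to the required orders,

$$
\begin{aligned}
\ell_2&=-1-4\zeta_2g^2+38\zeta_4g^4+(8\zeta_3^2-348\zeta_6)g^6,\\
\ell_3&=8\zeta_5g^5,\qquad\ell_4=-\tfrac12-8\zeta_4g^4,\qquad\ell_6=-\tfrac13,\qquad\ell_8=-\tfrac14 .
\end{aligned}
$$

The $m=1$ equation reads $(1+K_{11})\,\mathcal G=g\sum_{n\ge2}K_{1n}\ell_n$. Its right hand side is

$$
\begin{aligned}
&-4\zeta_3g^4+(36\zeta_5-16\zeta_2\zeta_3)g^6+(-340\zeta_7+160\zeta_2\zeta_5+152\zeta_3\zeta_4)g^8\\
&+\big(3500\zeta_9-1680\zeta_2\zeta_7-1536\zeta_4\zeta_5-1392\zeta_3\zeta_6+32\zeta_3^3\big)g^{10}.
\end{aligned}
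$$

Dividing by $1+K_{11}$, with $\zeta_2^2=\frac52\zeta_4$ and $\zeta_2\zeta_4=\frac74\zeta_6$, gives (5.5).

## B Comparison with the ladder limit

Take $L=0$ and $\xi\to\infty$ at fixed $\kappa=-\xi g^2$. Then $\Gamma=-\Omega$, where $-\Omega^2/4$ is the lowest eigenvalue of [10]

$$
-\partial_x^2-\frac{\kappa\sinh\varphi}{\cosh x+\cosh\varphi}.
$$

At large $\varphi$ the potential becomes the Woods-Saxon well $-\kappa/(1+e^{|x|-\varphi})$, as in [12]. With $p^2=\kappa-\Omega^2/4$, the decaying solution for $x>0$ is

$$
e^{-\Omega x/2}\,{}_2F_1\big(\tfrac\Omega2+ip,\tfrac\Omega2-ip;1+\Omega;-e^{\varphi-x}\big).
$$

Its derivative vanishes at $x=0$ when $\Omega=2p\tan p\Phi$, where

$$
\Phi=\varphi+\frac1{2ip}\log\frac{\Gamma_E(1+2ip)\,\Gamma_E(1+\frac\Omega2-ip)^2}{\Gamma_E(1-2ip)\,\Gamma_E(1+\frac\Omega2+ip)^2}
=\varphi-\zeta_2\Omega+2\zeta_3\kappa+\zeta_4\Omega\kappa-6\zeta_5\kappa^2+O(\kappa^3),
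$$

and $\Gamma_E$ is Euler's function. Solving

$$
\Omega=2\kappa\Phi-\tfrac43\kappa^2\Phi^3+\tfrac85\kappa^3\Phi^5+\dots
$$

iteratively, the coefficient of $\xi^3g^6$ in $\Gamma$ is

$$
\tfrac85\varphi^5+\tfrac{32}3\zeta_2\varphi^3-8\zeta_3\varphi^2+24\zeta_4\varphi-12\zeta_5-8\zeta_2\zeta_3 .
$$

This equals the $\xi^3$ coefficient of (4.6).
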